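\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem}
\usepackage[vmargin=3cm,hmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ve{\varepsilon}
\newcommand\eqdef{\overset{\text{def}}{=}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Bottlenecks and uniform mixing time in finite quadrangulations: a short proof by labeled trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Lehéricy's isoperimetric inequality for uniform quadrangulations with $n$ faces, at all scales at once, with a power of $\ln n$ in place of the error factor $n^{o(1)}$.
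We also lower the exponent in his bounds on the uniform mixing time, for the quadrangulation and for its dual, from $3/2$ to $5/4$.
The only result on the enumeration of maps that we use is the Cori-Vauquelin-Schaeffer bijection.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Uniform mixing time.}

A \emph{quadrangulation} is a planar map with a distinguished oriented edge in which every face has degree $4$; it may have multiple edges. We write $V(Q)$ and $F(Q)$ for the sets of vertices and faces of a quadrangulation $Q$, $d_Q$ for its graph distance, and $Q^\dagger$ for its dual. If $Q$ has $n$ faces, then it has $n+2$ vertices, and both $Q$ and $Q^\dagger$ have $2n$ edges.

Let $G$ be $Q$ or $Q^\dagger$. At each step, the \emph{lazy random walk} on $G$ stays put with probability $1/2$, and otherwise follows a uniformly chosen half-edge out of its current position. Its kernel $p_G$ is reversible for the probability measure $\pi_G(x)=\deg_G(x)/(4n)$, and its $\ve$-uniform mixing time is
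\[
\tau_G(\ve)\eqdef\min\Big\{k\ :\ \max_{x,y}\Big|\frac{p^k_G(x,y)}{\pi_G(y)}-1\Big|\le\ve\Big\}.
\]
Throughout, $Q_n$ is uniform among quadrangulations with $n$ faces, ``with high probability'' means with probability tending to $1$ as $n\to\infty$, and $C$ is an absolute constant that may change from line to line.

\begin{theorem}\label{Th_mixing}
Let $\ve>0$. With high probability, $\tau_{Q_n}(\ve)$ and $\tau_{Q_n^\dagger}(\ve)$ are both at most $n^{5/4}(\ln n)^3$.
\end{theorem}

Lehéricy \cite[Theorems 1 and 2]{Leh} obtained the bound $n^{3/2+o(1)}$ as a consequence of his estimate on bottlenecks. Theorem \ref{Th_mixing} needs less, namely a bound on the diameter. The order conjectured in \cite{Leh} is $n^{1+o(1)}$, which we do not reach.

\paragraph{Bottlenecks.}

Our main purpose is a simple proof of the estimate on bottlenecks itself. For $S\subset F(Q_n)$, let $\partial S$ be the set of edges that have a face of $S$ on exactly one of their two sides.

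\begin{theorem}\label{Th_faces}
With high probability, every $S\subset F(Q_n)$ satisfies
\begin{equation}\label{Eq_iso}
\min(|S|,n-|S|)\le n^{2/3}(\ln n)^9\,|\partial S|^{4/3}.
\end{equation}
\end{theorem}

In particular, for each $\nu>0$, with high probability $|\partial S|^{4/3}/|S|\ge n^{-2/3-\nu}$ for all $S$ with $0<|S|\le n/2$. This is \cite[Theorem 3]{Leh}, the central result of that paper. The next statement likewise contains \cite[Theorem 4]{Leh}. For $A\subset V(Q_n)$, let $E(A,A^c)$ be the set of edges joining $A$ to its complement.

\begin{theorem}\label{Th_vertices}
With high probability, every $A\subset V(Q_n)$ with $\pi_{Q_n}(A)\le1/2$ satisfies
\[
n\,\pi_{Q_n}(A)\le 4\,n^{2/3}(\ln n)^9\,|E(A,A^c)|^{4/3}.
\]
\end{theorem}

The proof in \cite{Leh}, the only earlier one we know of, goes through the uniform infinite planar quadrangulation. It uses the skeleton decomposition to compute the Laplace transform of the volume of hulls, expands this transform uniformly in the radius with the help of computer algebra, and transfers the resulting tail bound to $Q_n$ by counting quadrangulations with a boundary. We replace these steps by a first moment argument on finite trees.

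Here is an outline, with logarithms omitted. Each vertex $z$ of $Q_n$ yields an encoding of $Q_n$ by a tree, labeled by the distances to $z$. Call an edge of this tree a neck if its labels are $O(r)$ and it splits the tree into two parts of size at least $m$. Cutting the edge shows that the expected number of necks, summed over $z$, is at most $nr^8m^{-3/2}$. On the other hand, a cycle of length $r$ with $m\gg r^4$ faces on each side produces $r^2$ necks for each of the $r^4$ vertices $z$ near it. Such a cycle therefore exists with probability at most $nr^2m^{-3/2}$, which is small when $m\gg n^{2/3}r^{4/3}$.

Several ingredients come from earlier work. Jain and Mathur \cite{JM} estimated the number of necks of a random surface by cutting along them, relying on an ansatz for necks of non-minimal length. The absence of macroscopic bottlenecks is due to Le Gall and Paulin \cite{LGP}, and Miermont's proof of it \cite{Mie} uses the fact that branches of the tree must cross a separating cycle. Bouttier and Guitter \cite{BG} showed that the smallest label on a branch determines the length of the shortest loop through $z$ separating its two ends. Isoperimetric inequalities around the root of the infinite quadrangulation were proved in \cite{LGL}. From \cite{Leh} we keep the use of the Hölder continuity of labels to bound volumes from below, the union bound over dyadic scales, and the use of the superadditivity of $x\mapsto x^{4/3}$. No result of these papers is assumed here.

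\paragraph{Ball volume.}

Instead of hulls, we only have to control balls, whose volume has a light tail. Let $B_Q(x,r)$ be the set of vertices $y\ne x$ with $d_Q(x,y)\le r$, and set once and for all
\[
K\eqdef100\ln n .
\]

\begin{proposition}\label{Prop_balls}
With high probability, every vertex $x$ of $Q_n$ is incident to at most $16K$ faces and satisfies, for all integers $r\ge1$,
\begin{equation}\label{Eq_balls}
\min(r^4/K^3,\,n+1)\le|B_{Q_n}(x,r)|\le Kr^4 .
\end{equation}
\end{proposition}

The exponent $4$ is well known: see \cite{CD} for the mean volume in the infinite quadrangulation, and \cite[Section 6]{LG10} for uniform upper bounds in the Brownian map. We obtain the upper bound from a single identity between rational functions, namely \eqref{Eq_identity} below.

\paragraph{Plan of the paper.}

Section \ref{Sec_mixing} deduces Theorem \ref{Th_mixing} from Proposition \ref{Prop_balls}, and Theorem \ref{Th_vertices} from Theorem \ref{Th_faces}. It is not used afterwards. Section \ref{Sec_trees} recalls the encoding by trees and bounds the number of small labels. Section \ref{Sec_regular} collects three typical properties of the trees and proves Proposition \ref{Prop_balls}. Section \ref{Sec_bottlenecks} counts necks in two ways and proves Theorem \ref{Th_faces}.

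\section{Proof of the mixing time and vertex bounds}\label{Sec_mixing}

\begin{proof}[Proof of Theorem \ref{Th_mixing}]
We recall the classical bound on the spectral gap in terms of the diameter (see \cite[Lemma 1.9]{Chu}). Let $G$ be $Q_n$ or $Q_n^\dagger$, and let $D_G$ be its diameter. For a real function $f$ on the vertices of $G$, the Cauchy-Schwarz inequality along a geodesic from a minimum to a maximum of $f$ gives
\[
\operatorname{Var}_{\pi_G}(f)\le(\max f-\min f)^2\le D_G\sum_{\text{edges }xy}(f(x)-f(y))^2 .
\]
The last sum is $8n$ times the Dirichlet form of the lazy walk, so the spectral gap is at least $1/(8nD_G)$. The eigenvalues of a lazy walk are nonnegative, hence by the spectral decomposition
\[
\Big|\frac{p_G^k(x,y)}{\pi_G(y)}-1\Big|\le\frac{e^{-k/(8nD_G)}}{\sqrt{\pi_G(x)\pi_G(y)}}\le4n\,e^{-k/(8nD_G)} .
\]
Thus $\tau_G(\ve)\le\lceil8nD_G\ln(4n/\ve)\rceil$ for large $n$.

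On the event of Proposition \ref{Prop_balls}, the lower bound in \eqref{Eq_balls} gives $D_{Q_n}\le\lceil K^{3/4}(n+1)^{1/4}\rceil$. The faces incident to the vertices of a path of $Q_n$ form a connected subset of the dual, so $D_{Q_n^\dagger}\le16K(D_{Q_n}+1)$. Both mixing times are therefore $O(n^{5/4}(\ln n)^{11/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_vertices}]
Write $E=E(A,A^c)$. As in \cite{Leh}, consider the set $S$ of faces with a corner in $A$. Call a face mixed if it has corners in both $A$ and $A^c$. At least two of the four sides of a mixed face belong to $E$, so there are at most $|E|$ mixed faces. An edge of $\partial S$ has both ends in $A^c$, so it is a side of a mixed face and is not in $E$. Hence $|\partial S|\le2|E|$.

Counting corners gives $n\pi_{Q_n}(A)\le|S|$ and $n\pi_{Q_n}(A^c)\le n-|S|+|E|$. If $\pi_{Q_n}(A)\le1/2$ and \eqref{Eq_iso} holds, then
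\[
n\pi_{Q_n}(A)\le\min(|S|,n-|S|)+|E|\le(2^{4/3}+1)\,n^{2/3}(\ln n)^9|E|^{4/3}.\qedhere
\]
\end{proof}

\section{Labeled trees and the number of small labels}\label{Sec_trees}

\subsection{Preliminaries}

A \emph{labeled tree} is a finite rooted plane tree $t$ whose vertices carry labels $\ell(v)\in\{1,2,\dots\}$ that differ by at most $1$ along each edge. We write $|t|$ for its number of edges and $d_t$ for its graph distance. Let $\T_n$ be the set of labeled trees with $n$ edges and minimal label $1$, and let $T_n$ be uniform in $\T_n$. An element of $\T_n$ amounts to a rooted plane tree together with an arbitrary increment in $\{-1,0,1\}$ on each edge. Hence $\#\T_n=\frac{3^n}{n+1}\binom{2n}{n}$, and for all $n\ge1$,
\begin{equation}\label{Eq_count}
C^{-1}12^nn^{-3/2}\le\#\T_n\le C\,12^nn^{-3/2}.
\end{equation}

Moving the root edge by one step along the contour of the tree is a permutation of $\T_n$, and so preserves the law of $T_n$. Let $\mathcal E(t)$ be a set of edges of $t$ defined without reference to the root. Averaging over the $2n$ positions of the root gives
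\begin{equation}\label{Eq_reroot}
\E\big[|\mathcal E(T_n)|\big]=n\,\P\big(\text{the root edge of $T_n$ is in }\mathcal E(T_n)\big).
\end{equation}

We use the Cori-Vauquelin-Schaeffer bijection in the following form; see \cite{CS} and \cite[Section 5]{LGM}, where labels are shifted so as to vanish at the root. There is a two-to-one map $(Q,z)\mapsto T(Q,z)$, from the set of quadrangulations $Q$ with $n$ faces and a marked vertex $z$ onto $\T_n$, such that $T(Q,z)$ can be drawn on $Q$ with the following properties:
\begin{itemize}
\item its vertex set is $V(Q)\setminus\{z\}$, and $\ell(v)=d_Q(z,v)$;
\item it has exactly one edge inside each face of $Q$.
\end{itemize}
Since $Q$ always has $n+2$ vertices, every function $\varphi$ on $\T_n$ satisfies
\begin{equation}\label{Eq_transfer}
\E\Big[\sum_{z\in V(Q_n)}\varphi(T(Q_n,z))\Big]=(n+2)\,\E[\varphi(T_n)].
\end{equation}

\subsection{An exponential moment}

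Let $W(t)\eqdef\sum_v\ell(v)^{-4}$, where the sum is over the vertices of $t$. At most $r^4W(t)$ vertices have label $r$ or less. These vertices span a forest, so at most $r^4W(t)$ edges have both labels $r$ or less.

\begin{lemma}\label{Lemma_exp}
For every $n\ge1$, we have $\E\big[e^{W(T_n)/25}\big]\le Cn^{5/2}$.
\end{lemma}

\begin{proof}
Define
\[
g(j)\eqdef2-\frac{2}{(j+1)(j+2)}\quad(j\ge0),\qquad w(j)\eqdef1+\frac1{j(j+1)(j+2)(j+3)}\quad(j\ge1).
\]
Let $j\ge1$ and $x=j(j+3)$, so that $(j+1)(j+2)=x+2$. By telescoping, $g(j-1)+g(j)+g(j+1)=6-6/x$, and therefore
\begin{equation}\label{Eq_identity}
w(j)\sum_{k\ge0}\Big(\frac{g(j-1)+g(j)+g(j+1)}{12}\Big)^k=\frac{(x+1)^2}{x(x+2)}\cdot\frac{2x}{x+1}=g(j).
\end{equation}
Let $Z_h(j)$ be the sum of $12^{-|t|}\prod_vw(\ell(v))$ over all labeled trees $t$ with root label $j$ and height less than $h$. Thus $Z_0(j)=0$ and $Z_h(0)=0$. Decomposing a tree according to the number $k$ of children of its root gives, for $j\ge1$,
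\[
Z_{h+1}(j)=w(j)\sum_{k\ge0}\Big(\frac{Z_h(j-1)+Z_h(j)+Z_h(j+1)}{12}\Big)^k .
\]
By \eqref{Eq_identity} and induction on $h$, we have $Z_h(j)\le g(j)\le2$ for all $h$ and $j$.

Now $\ln w(j)\ge\ln(1+\frac1{24j^4})\ge\frac1{25j^4}$, and a tree of $\T_n$ has height at most $n$ and root label at most $n+1$. Hence
\[
12^{-n}\sum_{t\in\T_n}e^{W(t)/25}\le\sum_{j=1}^{n+1}Z_{n+1}(j)\le2(n+1),
\]
and \eqref{Eq_count} concludes the proof.
\end{proof}

The choice of $g$ is suggested by the case $w\equiv1$, in which the generating function is known to be $2-\frac4{(j+1)(j+2)}$; see \cite{BDG} and \cite[Proposition 2.4]{CD}. Halving the second term leaves room for the weight $w$.

We next turn Lemma \ref{Lemma_exp} into a bound on the root label. Re-rooting is used for a similar purpose in \cite{CS,LG06}.

\begin{corollary}\label{Cor_root}
For all integers $n,r\ge1$, the root vertex of $T_n$ has label at most $r$ with probability at most $Cr^4\ln(n+1)/n$.
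\end{corollary}

\begin{proof}
On this event both labels of the root edge are at most $2r$. By \eqref{Eq_reroot}, its probability is at most $(2r)^4\,\E[W(T_n)]/n$. Lemma \ref{Lemma_exp} and Jensen's inequality give $\E[W(T_n)]\le C\ln(n+1)$.
\end{proof}

\section{Regular trees and the volume of balls}\label{Sec_regular}

From now on $n\ge3$. We say that $t\in\T_n$ is \emph{regular} if
\begin{enumerate}[label=(\roman*)]
\item $W(t)\le K$;
\item $(\ell(u)-\ell(v))^2\le K\,d_t(u,v)$ for all vertices $u,v$;
\item for every vertex $v$ and every integer $0\le k\le n$, at least $k+1$ vertices $u$ satisfy $d_t(u,v)^2\le Kk$.
\end{enumerate}
A quadrangulation $Q$ with $n$ faces is \emph{regular} if $T(Q,z)$ is regular for every $z\in V(Q)$.

\begin{lemma}\label{Lemma_regular}
$Q_n$ is regular with probability at least $1-Cn^{-1/2}$.
\end{lemma}

\begin{proof}
By \eqref{Eq_transfer}, it is enough to show that each property fails for $T_n$ with probability at most $Cn^{-3/2}$. For (i) this follows from Lemma \ref{Lemma_exp} and Markov's inequality, since $e^{K/25}=n^4$.

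Given the unlabeled tree, $\ell(u)-\ell(v)$ is a sum of $d_{T_n}(u,v)$ independent variables, uniform in $\{-1,0,1\}$. By Hoeffding's inequality, (ii) fails with probability at most $2(n+1)^2e^{-K/2}$.

For (iii), let $(v_i)_{i\in\Z}$ be the $2n$-periodic sequence of vertices visited by the contour of $T_n$, with $v_0$ the root. The process $(d_{T_n}(v_0,v_j))_{0\le j\le2n}$ is a simple random walk conditioned to stay nonnegative and to end at $0$, an event of probability at least $C^{-1}n^{-3/2}$. By re-rooting and Hoeffding's inequality, for all $i$ and $1\le j\le2n$,
\[
\P\big(d_{T_n}(v_i,v_{i+j})^2>Kj/2\big)\le Cn^{3/2}e^{-K/4}.
\]
With probability at least $1-Cn^{7/2}e^{-K/4}$, none of these events occurs. In that case (iii) holds: the walk $v_i,\dots,v_{i+2k}$ crosses each edge at most twice, so it crosses at least $k$ distinct edges and visits at least $k+1$ vertices.
\end{proof}

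A regular tree also has the following property.
\begin{enumerate}[label=(\roman*),start=4]
\item For every vertex $v$ and integer $r\ge1$, there is a connected set $U\ni v$ of at least $\min(r^4/K^3,n+1)$ vertices such that $|\ell(u)-\ell(v)|<r$ for all $u\in U$.
\end{enumerate}
Indeed, let $k=\min(\lceil r^4/K^3\rceil-1,n)$ and $U=\{u:d_t(u,v)^2\le Kk\}$. The size of $U$ is bounded below by (iii), and (ii) gives $(\ell(u)-\ell(v))^4\le K^3k<r^4$ on $U$.

\begin{proof}[Proof of Proposition \ref{Prop_balls}]
We check the conclusion for every regular quadrangulation $Q$. The set $B_Q(x,r)$ consists of the vertices of $T(Q,x)$ with label at most $r$. The upper bound in \eqref{Eq_balls} thus follows from (i), and the lower bound from (iv) applied to a vertex with label $1$. Each face incident to $x$ contains an edge of $T(Q,x)$ with both labels at most $2$, and by (i) there are at most $16K$ such edges.
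\end{proof}

\section{Proof of the bound on bottlenecks}\label{Sec_bottlenecks}

Let $r\ge1$ be an integer and $m>0$. An edge of a labeled tree $t$ is an \emph{$(r,m)$-neck} if both its labels are at most $r$ and its removal leaves two trees with at least $m$ edges each. Let $N_{r,m}(t)$ be the number of $(r,m)$-necks. We first show that necks are rare.

\begin{lemma}\label{Lemma_few}
We have $\E[N_{r,m}(T_n)]\le C(\ln n)^2\,r^8\,m^{-3/2}$.
\end{lemma}

\begin{proof}
Remove the root edge of $t\in\T_n$, root the two pieces at the corners where it was attached, and shift the labels of each piece down so that their minimum is $1$. This gives an element of $\T_a\times\T_b$ with $a+b=n-1$, which determines $t$ together with the increment along the removed edge. If that edge was an $(r,m)$-neck, then $a,b\ge m$ and both pieces have root label at most $r$. By \eqref{Eq_reroot}, Corollary \ref{Cor_root} and \eqref{Eq_count},
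\begin{align*}
\E[N_{r,m}(T_n)]&\le n\sum_{\substack{a+b=n-1\\a,b\ge m}}\frac{3\,\#\T_a\,\#\T_b}{\#\T_n}\cdot\frac{Cr^4\ln n}{a}\cdot\frac{Cr^4\ln n}{b}\\
&\le C(\ln n)^2r^8\sum_{\substack{a+b=n-1\\a,b\ge m}}\Big(\frac n{ab}\Big)^{5/2}.
\end{align*}
Since $n/(ab)\le3/\min(a,b)$, the last sum is at most $Cm^{-3/2}$.
\end{proof}

The second lemma is deterministic, and says that one bottleneck creates many necks. Cycles are simple and may have length $2$. The \emph{sides} of a cycle are the two components of its complement in the sphere.

\begin{lemma}\label{Lemma_many}
Let $Q$ be a regular quadrangulation with $n$ faces, $r\ge1$ an integer, and $m\ge1250Kr^4$. Suppose that $Q$ has a cycle $\gamma$ of length at most $2r$ with at least $m$ faces on each side. Then, with $m'=m/(1250K^4)$,
\[
\sum_{z\in V(Q)}N_{3r,m'}(T(Q,z))\ge\frac{r^6}{K^4}.
\]
\end{lemma}

\begin{proof}
Since $n\ge m$, the minimum in (iv) and in \eqref{Eq_balls} equals $r^4/K^3$. Fix a vertex $x$ of $\gamma$. There are at least $r^4/K^3$ vertices $z$ in $B_Q(x,r)$, so it suffices to prove that for each of them the tree $t=T(Q,z)$ satisfies $N_{3r,m'}(t)\ge r^2/K$. All vertices of $\gamma$ are within distance $r$ of $x$. Hence $t$ can meet $\gamma$ only at vertices with label at most $2r$.

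Delete from $t$ the vertices with label at most $3r$, and call a component of the remaining forest \emph{tall} if it contains a label greater than $5r$. A tall component contains a vertex $v$ with label $4r$, as one sees by walking in $t$ from a label greater than $5r$ towards a label $1$. By (iv) applied to $v$, it then contains at least $r^4/K^3$ vertices with label less than $5r$. By (i), the whole tree has at most $625Kr^4$ such vertices. There are therefore at most $625K^4$ tall components.

An edge of $t$ that is in no tall component has both labels at most $5r$, so there are at most $625Kr^4\le m/2$ such edges. Each side of $\gamma$ contains at least $m$ edges of $t$, one per face, and at least $m/2$ of them belong to tall components. A tall component does not meet $\gamma$, so it lies entirely on one side. It follows that each side of $\gamma$ contains a tall component with at least $(m/2)/(625K^4)=m'$ edges.

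Consider the path of $t$ joining these two components. It has to meet $\gamma$, at a vertex $y$ with label at most $2r$, whereas its endpoints have labels greater than $3r$. Follow it from $y$, in either direction, until the label first equals $3r$. By (ii), this takes at least $r^2/K$ edges. Each of these edges has both labels at most $3r$ and separates the two components in $t$, so it is a $(3r,m')$-neck.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_faces}]
Let $M=n^{2/3}(\ln n)^9$. We first treat cycles. For an integer $r\ge1$, put $m=Mr^{4/3}$, and let $\mathcal A_r$ be the event that $Q_n$ is regular and has a cycle of length at most $2r$ with at least $m$ faces on each side. This event is empty unless $m\le n$. In that case
\[
m\ge m^3/n^2=r^4(\ln n)^{27}\ge1250Kr^4
\]
as soon as $n$ exceeds an absolute constant, so Lemma \ref{Lemma_many} applies. By Markov's inequality, \eqref{Eq_transfer} and Lemma \ref{Lemma_few},
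\[
\P(\mathcal A_r)\le\frac{K^4}{r^6}\,(n+2)\,C(\ln n)^2r^8\Big(\frac{m}{K^4}\Big)^{-3/2}\le C(\ln n)^{12}\,\frac{nr^2}{m^{3/2}}=C(\ln n)^{-3/2}.
\]
There are at most $C\ln n$ values $r\in\{1,2,4,\dots\}$ with $r\le2n$. By a union bound and Lemma \ref{Lemma_regular}, with high probability $Q_n$ is regular and none of the corresponding events $\mathcal A_r$ occurs. We work on this event. Given a cycle $\gamma$, choosing such an $r$ with $r\le|\gamma|<2r$ shows that
\begin{equation}\label{Eq_cycles}
\text{one of the sides of $\gamma$ contains at most $M|\gamma|^{4/3}$ faces.}
\end{equation}

Now let $S$ be any set of faces. When turning around a vertex, one enters $S$ as many times as one leaves it. Every vertex thus has even degree in $\partial S$, and $\partial S$ is a union of edge-disjoint cycles $\gamma_1,\dots,\gamma_k$. Let $S_i$ be the set of faces on the side of $\gamma_i$ given by \eqref{Eq_cycles}, and let $S'$ be the symmetric difference of $S_1,\dots,S_k$. The operation $\partial$ commutes with symmetric differences and $\partial S_i=\gamma_i$, so $\partial(S\triangle S')=\emptyset$. As the dual is connected, $S'$ is either $S$ or its complement. Therefore
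\[
\min(|S|,n-|S|)\le|S'|\le\sum_{i=1}^k|S_i|\le M\sum_{i=1}^k|\gamma_i|^{4/3}\le M\,|\partial S|^{4/3}.\qedhere
\]
\end{proof}

\end{document}
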